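# Inverse hyperbolic problems with time-analytic coefficients: uniqueness in optimal time without geometric control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin proved that a self-adjoint wave operator with time-analytic lower order terms is determined, up to a diffeomorphism and a gauge transformation, by its Dirichlet-to-Neumann map on a part of the boundary. He assumed the Bardos–Lebeau–Rauch condition and an observation time $T>2T_*+T_{**}$, where $T_*$ is the largest distance to the observed part and $T_{**}$ is the control time. We remove the Bardos–Lebeau–Rauch condition and reduce the time to the optimal $T>2T_*$. The result holds on every compact manifold and every Hermitian vector bundle. For shorter times we recover the whole region that waves can reach and return from.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$, with smooth boundary and interior $M^\circ$. Let $E\to M$ be a Hermitian vector bundle. On $[0,T]\times E$ take a unitary connection $\nabla=(\nabla_t,\nabla_x)$ and a Hermitian endomorphism $V$. Locally $\nabla=d+A_0\,dt+\sum A_k\,dx^k$, with $A_k(t,x)$ skew-Hermitian. Put
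$$L=\nabla_t^2+\nabla_x^*\nabla_x+V .$$
We assume that $A$ and $V$ are *time-analytic*: they extend smoothly to $\mathcal O\times M$, holomorphically in $t$, for some complex neighbourhood $\mathcal O$ of $[0,T]$. We call $(M,g,E,\nabla,V)$ a *system*. For the trivial line bundle over a domain in $\mathbb R^n$, $-L$ is the self-adjoint operator of [E1].

Let $\Gamma\subset\partial M$ be open and nonempty. For $f\in C_c^\infty((0,T)\times\Gamma;E)$, solve $Lu=0$ with zero initial data and Dirichlet data $f$. Set $\Lambda f=\nabla_\nu u|_{(0,T)\times\Gamma}$, where $\nu$ is the outer unit normal. Write
$$M(\Gamma,R)=\{x\in M: d(x,\Gamma)<R\}.$$

An *equivalence* between two systems over open sets $U_j\subset M_j$ is a time-analytic family of unitary bundle isomorphisms $\Phi(t):E_1|_{U_1}\to E_2|_{U_2}$, $0\le t\le T$. It must cover a single time-independent Riemannian isometry $\varphi:U_1\to U_2$, and intertwine the space-time connections and the potentials. In particular $\Phi L_1=L_2\Phi$.

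**Theorem 1.** *Suppose two systems share $\Gamma$ and the Hermitian bundle $E|_\Gamma$, and that $\Lambda_1=\Lambda_2$ on $(0,T)\times\Gamma$. Then there is an equivalence between $M_1(\Gamma,T/2)$ and $M_2(\Gamma,T/2)$ that is the identity over $\Gamma$. If*
$$T>2T_*,\qquad T_*=\max_{x\in M_1}d_1(x,\Gamma),$$
*it is an equivalence between $M_1$ and $M_2$.*

By finite speed of propagation, changing $V$ outside $M(\Gamma,T/2)$ does not change $\Lambda$. So both the region and the threshold $2T_*$ are optimal.

We deduce Theorem 1 from a result for interior data, in which $\partial M_j$ may be empty. Let $G^+$ and $G^-$ be the retarded and advanced Green operators of $L$ with the Dirichlet condition.

**Theorem 2.** *Suppose two systems coincide over a common nonempty open subset $W$ of their interiors. Suppose $G_1^+f=G_2^+f$ on $(0,T)\times W$ for all $f\in C_c^\infty((0,T)\times W)$. Then the identity over $W$ extends to an equivalence between $M_1(W,T/2)$ and $M_2(W,T/2)$.*

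### Previous results

For *time-independent* coefficients, uniqueness in optimal time on any manifold comes from the boundary control method of Belishev [B] and Belishev–Kurylev [BK], together with Tataru's unique continuation theorem [T]. The bundle case is due to Kurylev, Oksanen and Paternain [KOP].

For *time-analytic* coefficients, Eskin [E1] proved the global scalar statement under the Bardos–Lebeau–Rauch (BLR) condition [BLR], for $T>2T_*+T_{**}$. In [E2] he allowed the metric to be time-analytic too, still under the BLR condition and with data for all times. To my knowledge these remain the best results for this class; see also the account in [CJLT, §1.2]. The BLR condition is restrictive. It fails for a small cap on the boundary of a Euclidean ball, and for every $\Gamma$ if $M^\circ$ contains a closed geodesic.

For *smooth* time dependence, lower order terms have been recovered when the metric is known and satisfies geometric conditions. These include injectivity of a ray transform [FIKO], curvature bounds [AFO] (see [GO] for bundles), and a null-cone foliation [FO]. Unknown time-dependent metrics have been treated when one metric is close to Minkowski [ORS], and for separable wave speeds [CJLT].

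### What is new

Theorem 1 has no geometric hypothesis, holds in optimal time, is local, and covers bundles. It contains the main theorem of [E1] for $n\geq 2$ and extends the uniqueness theorem of [KOP] to time-analytic coefficients. As in the main theorem of [E1], the operator is self-adjoint and the metric is independent of time. The time-dependent metrics of [E2] are not treated.

### Method

Eskin uses exact controllability to compare the norms of the waves that one source produces in the two systems. We replace it with two estimates involving a very weak norm $|f|_*$, dual to a space of functions holomorphic in time.

1. The two waves have comparable norms, up to an error $C|f|_*$ (Proposition 6).
2. A wave emitted just outside a known ball can be approximated to accuracy $\varepsilon$ by a source inside the ball with $|f|_*\le C\varepsilon^{-2/3}$ (Corollary 9).

Because $2/3<1$, the pairings of these approximations converge. The limit is a kernel that solves the first equation in one variable and the second equation in the other. It identifies the systems on a larger ball.

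Several ideas are borrowed. Splitting solutions by holomorphic extension in time, and using the sign of the charge on each part, comes from quantum field theory; compare [GW]. Elliptic interpolation in imaginary time, and its duality with the cost of control, follow Robbiano [R]. The construction of the kernel is modelled on the Bernstein–Siciak theory of separately analytic functions [Si]. As I understand it, mixed Green kernels also underlie the recent work [OA] on the elliptic Calderón problem; no result of that work is used here.

## 2. Preliminaries

Put $R=T/2$ and translate the time interval to $(-R,R)$. Except in §7, we work in the gauge $A_0=0$. It is reached by solving $\partial_tc+A_0c=0$, $c(0)=I$. This transformation is unitary, time-analytic, and the same for both systems over $W$. In this gauge equivalences are independent of $t$.

Let $(\cdot,\cdot)$ be the inner product of $H=L^2(M;E)$ and $\langle\cdot,\cdot\rangle$ the space-time inner product. Both are linear in the first argument. Set
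$$\mathcal G=i(G^+-G^-).$$
On test functions, $L\mathcal G=\mathcal GL=0$. Since $G^-$ is the formal adjoint of $G^+$, the operator $\mathcal G$ is symmetric, and the hypothesis of Theorem 2 gives
$$\mathcal G_1f=\mathcal G_2f\ \text{ on }(-R,R)\times W,\qquad f\in C_c^\infty((-R,R)\times W).\tag{2.1}$$

### The charge

Let $\Omega=(1+\nabla_x^*\nabla_x|_{t=0})^{1/2}$, with the Dirichlet condition. Write $L=\partial_t^2+\Omega^2+P(t)$. The first order operator $P(t)$ is bounded $H_0^1\to L^2$ and $L^2\to H^{-1}$. By interpolation,
$$S(t)=\tfrac12\,\Omega^{-1/2}P(t)\,\Omega^{-1/2}$$
is a holomorphic family of bounded operators on $H$. It is self-adjoint for real $t$. In the variables $a_\pm=2^{-1/2}(\Omega^{1/2}u\mp i\Omega^{-1/2}u_t)$, the equation $Lu=0$ reads
$$\partial_ta_\pm=\pm i\Omega a_\pm\pm iS(t)(a_++a_-).\tag{2.2}$$

Let $\mathcal S$ be the Hilbert space of all $u$ for which $a_\pm$ are continuous in $H$ and solve (2.2) in the Duhamel sense, with
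$$\|u\|_{\mathcal S}^2=\|a_+(0)\|^2+\|a_-(0)\|^2 .$$
This norm controls $(u(t),u_t(t))$ in $H^{1/2}_{\rm loc}\times H^{-1/2}_{\rm loc}$ on $M^\circ$, uniformly in $t$. The *charge*
$$q(u,v)=i(u,v_t)-i(u_t,v)=(a_+^u,a_+^v)-(a_-^u,a_-^v)$$
is conserved on $\mathcal S$, and $\|u\|_{\mathcal S}=\sup_{\|v\|_{\mathcal S}\le1}|q(u,v)|$. If $u=G^+f$, then $\frac d{dt}q(u,v)=-i(f,v)$. Hence
$$q(\mathcal Gf,v)=\langle f,v\rangle,\qquad v\in\mathcal S.\tag{2.3}$$

### Unique continuation

For an open set $U$, let $d_U$ denote the path distance within $U$. The following version of Tataru's theorem, for distribution solutions of systems, is proved in §8.

**Lemma 3.** *Let $B\subset U\subset M^\circ$ be open. Suppose a distribution $u$ solves $Lu=0$ on $(t_0-\lambda,t_0+\lambda)\times U$ and vanishes on $(t_0-\lambda,t_0+\lambda)\times B$. Then $u=0$ where $|t-t_0|+d_U(x,B)<\lambda$.*

**Lemma 4.** *Let $\mu_0,\mu_1$ be $E^*$-valued distributions with compact support in $M^\circ$. Suppose that*
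$$\mu_0(u(t_0))+\mu_1(u_t(t_0))=0$$
*for all $u=\mathcal Gf$ with $f\in C_c^\infty((t_0-\lambda,t_0+\lambda)\times B)$. Then $\mu_0=\mu_1=0$ where $d(x,B)<\lambda$.*

*Proof.* For arbitrary interior test functions $f$, write the left side as $\langle f,v\rangle$. This defines a distribution $v$, and $Lv=0$ because $\mathcal GL=0$. Its Cauchy data satisfy $\mu_0=i(\cdot,v_t(t_0))$ and $\mu_1=-i(\cdot,v(t_0))$. For smooth $\mu_i$ this is (2.3), and the general case follows by approximation and finite speed of propagation. Now apply Lemma 3 with $U=M^\circ$. ∎

## 3. Comparing the two systems

Let $D_\rho=\{t\in\mathbb C:|t|<\rho\}$ and $D_\rho^\pm=D_\rho\cap\{\pm\operatorname{Im}t>0\}$. Choose $\rho_0\in(0,R)$ so that, for both systems, the coefficients are holomorphic near $\overline{D_{\rho_0}}$ and $\rho_0\|S(t)\|\le1/12$ on this disc. Fix $0<\rho\le\rho_0$.

**Lemma 5.** *There are operators $\Theta_\pm$ on $H$, of norm at most $1/4$, with the following property. Every $v$ in*
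$$\mathcal S^\pm=\{v\in\mathcal S: a_\mp(0)=\Theta_\pm a_\pm(0)\}$$
*extends continuously to $\overline{D_\rho^\pm}$ with values in $H$, and $\|v(t)\|\le C\|v\|_{\mathcal S}$ there. On $D_\rho^\pm$ the extension is holomorphic and solves $Lv=0$. Moreover $\mathcal S=\mathcal S^+\oplus\mathcal S^-$, with bounded projections.*

*Proof.* We use the Lyapunov–Perron method. For $\xi\in H$ and $t\in\overline{D_\rho^+}$, consider
$$a_+(t)=e^{it\Omega}\xi+i\int_0^te^{i(t-s)\Omega}S(s)(a_++a_-)(s)\,ds,$$
$$a_-(t)=-i\int_{i\rho}^te^{-i(t-s)\Omega}S(s)(a_++a_-)(s)\,ds,$$
with integration along straight segments. We have $\operatorname{Im}(t-s)\ge0$ in the first integral and $\operatorname{Im}(t-s)\le0$ in the second. So all the exponentials are contractions.

Consider pairs that are continuous on $\overline{D_\rho^+}$ and holomorphic inside, with norm $\sup(\|a_+\|+\|a_-\|)$. Parametrizing the segments by $[0,1]$ shows that the integral operator preserves this space. Its norm is at most $3\rho\sup\|S\|\le1/4$. Hence there is a unique solution, of norm at most $\frac43\|\xi\|$. Put $\Theta_+\xi=a_-(0)$. Then $\|\Theta_+\|\le1/9$ and $a_+(0)=\xi$.

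Pair the equations with eigenvectors of $\Omega$ and use Cauchy's theorem. This shows that (2.2) holds in $D_\rho^+$, and in the Duhamel sense on the real diameter.

For $\mathcal S^-$, exchange the roles of $a_\pm$ and use the point $-i\rho$. The last assertion holds because $\begin{pmatrix}I&\Theta_-\\ \Theta_+&I\end{pmatrix}$ is invertible. ∎

Now suppose that the two systems are identified over an open subset $B$ of their interiors, and that
$$\mathcal G_1f=\mathcal G_2f\ \text{ on }(-\rho,\rho)\times B,\qquad f\in C_c^\infty((-\rho,\rho)\times B).\tag{3.1}$$
Let $\mathcal A$ be the Hilbert space of square integrable holomorphic maps $D_{\rho/2}\to L^2(B;E)$. Put $I=(-\rho/4,\rho/4)$. For $f\in C_c^\infty(I\times B)$ define
$$|f|_*=\sup\{|\langle f,w\rangle|:\|w\|_{\mathcal A}\le1\}.$$

**Proposition 6.** *Assume (3.1). For all $f\in C_c^\infty(I\times B)$,*
$$\|\mathcal G_2f\|_{\mathcal S_2}\le C\big(\|\mathcal G_1f\|_{\mathcal S_1}+|f|_*\big).$$
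*The same holds with the indices exchanged.*

*Proof.* Let
$$F(z)=\frac1{2\pi i}\int\frac{f(t)}{t-z}\,dt .$$
Testing $f$ against $\xi/(t-\bar z)$, with $\xi\in L^2(B)$, gives $\|F(z)\|\le C|f|_*$ for $|z|\ge3\rho/4$.

Choose $\chi\in C_c^\infty(-\rho,\rho)$ equal to $1$ on $[-3\rho/4,3\rho/4]$, and put $f_\pm=\pm\chi(t)F(t\pm i0)$. Then $f_\pm\in C_c^\infty((-\rho,\rho)\times B)$ and $f=f_++f_-$. This decomposition is the same for both systems.

Work in either system. For $v\in\mathcal S^\mp$, the function $z\mapsto(F(z),v(\bar z))$ is holomorphic in $D_\rho^\pm$ and continuous up to the boundary. Deform the segment $[-3\rho/4,3\rho/4]$ to a semicircle. By (2.3) and Lemma 5,
$$|q(\mathcal Gf_\pm,v)|=|\langle f_\pm,v\rangle|\le C|f|_*\|v\|_{\mathcal S},\qquad v\in\mathcal S^\mp .$$
Let $(\alpha_+,\alpha_-)$ and $(\beta_+,\beta_-)$ be the values of $(a_+(0),a_-(0))$ for $\mathcal Gf_+$ and $\mathcal Gf_-$. The last inequality says that $\alpha_--\Theta_-^*\alpha_+$ and $\beta_+-\Theta_+^*\beta_-$ have norm at most $C|f|_*$. Thus
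$$\|\alpha_-\|\le\tfrac14\|\alpha_+\|+C|f|_*,\qquad \|\beta_+\|\le\tfrac14\|\beta_-\|+C|f|_*.\tag{3.2}$$

This has two consequences. First, by the formula for $q$,
$$\|\mathcal Gf_\pm\|_{\mathcal S}^2\le C|q(\mathcal Gf_\pm,\mathcal Gf_\pm)|+C|f|_*^2.\tag{3.3}$$
Second,
$$\tfrac34(\|\alpha_+\|+\|\beta_-\|)\le\|\alpha_++\beta_+\|+\|\alpha_-+\beta_-\|+C|f|_* ,$$
which together with (3.2) gives
$$\|\mathcal Gf_\pm\|_{\mathcal S}\le C\big(\|\mathcal Gf\|_{\mathcal S}+|f|_*\big).\tag{3.4}$$

By (3.1), the number $q(\mathcal Gf_\pm,\mathcal Gf_\pm)=\langle f_\pm,\mathcal Gf_\pm\rangle$ is the same for both systems. Apply (3.3) in the second system and (3.4) in the first. ∎

## 4. Control at polynomial cost

This section concerns one system. Fix a compact set $Z\subset M^\circ$ and a point $e\in Z$. Let $\mathbf B_r$ be the ball of radius $r$ about $(0,e)$ in $(\mathbb R_s\times M,\,ds^2+g)$, and let $\|\cdot\|_r$ be its $L^2$ norm.

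We need the classical three-ball inequality, with an explicit exponent and a constant independent of the number of components.

**Lemma 7.** *There is $r_0=r_0(Z)>0$ with the following property. Let $0<r_1<r_2<r_3\le r_0$ and*
$$0<\theta<\frac{r_2^{-1}-r_3^{-1}}{r_1^{-1}-r_3^{-1}} .$$
*If $U:\mathbf B_{r_3}\to\mathbb C^N$ is smooth and $|(\partial_s^2+\Delta_g)U|\le\kappa(|U|+|dU|)$, then*
$$\|U\|_{r_2}\le C\|U\|_{r_1}^\theta\|U\|_{r_3}^{1-\theta}.$$
*The constant $C$ may depend on $\kappa$, $\theta$ and the radii, but not on $U$ or $N$.*

*Proof.* Let $d$ be the distance from $(0,e)$ and $\phi=1/d$. For unit vectors $X\perp\nabla d$,
$$\nabla^2\phi(\nabla d,\nabla d)+\nabla^2\phi(X,X)=2d^{-3}-d^{-3}+O(d^{-1}).$$
This is positive for $0<d\le r_0$, if $r_0$ is small. That is Hörmander's subellipticity condition. So [H1, Theorem 8.3.1] gives
$$\tau^3\|e^{\tau\phi}u\|^2+\tau\|e^{\tau\phi}du\|^2\le C\|e^{\tau\phi}(\partial_s^2+\Delta_g)u\|^2$$
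for large $\tau$ and $u$ supported in a fixed compact annulus. Summing over components gives the same estimate for $\mathbb C^N$-valued $u$.

Take $r_1'<r_1$ and $r_2<r_3'<r_3$. Apply the estimate to $\chi U$, where $\chi$ is an annular cutoff whose gradient is supported in $\{r_1'<d<r_1\}\cup\{r_3'<d<r_3\}$. Absorb the terms containing $\kappa$, and bound the commutator by Caccioppoli's inequality. The result is
$$e^{\tau/r_2}\|U\|_{r_2}\le C\big(e^{\tau/r_1'}\|U\|_{r_1}+e^{\tau/r_3'}\|U\|_{r_3}\big),$$
with $C$ independent of $N$. After increasing $C$, it holds for all $\tau\ge0$. Take $r_i'$ close to $r_i$, and choose $\tau$ to make the two terms on the right equal. ∎

From now on let
$$B=B(e,r),\qquad B'=B(e,\tfrac{11}{10}r),\qquad J=(-\rho/16,\rho/16),\qquad Q=J\times B'.$$
We require $r\le20^{-6}\rho/8$. We also require $7r$ to be smaller than $r_0$, than $d(Z,\partial M)$, and than the convexity radius on $Z$. These conditions depend only on $\rho$ and $Z$. The constants below may depend on $r$.

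**Proposition 8.** *Let $v\in\mathcal S$ and $w\in\mathcal A$ agree on $I\times B$. Then $v$ is smooth on $\overline Q$, and*
$$\|v\|_{C^1(\overline Q)}\le C\|w\|_{\mathcal A}^{3/5}\,m^{2/5},\qquad m=\|v\|_{\mathcal S}+\|w\|_{\mathcal A}.$$

*Proof.* **Step 1: $v$ is holomorphic in time over $B(e,2r)$.** Write $v=v^++v^-$ as in Lemma 5. Over $B$, continue $v^+$ to the lower half-disc as $w-v^-$. By Morera's theorem, $v^+|_B$ is holomorphic on $D_{\rho/4}$, with $L^2(B)$ norm at most $Cm$.

In a unitary frame over $B(e,7r)$, the equation has the form
$$(\partial_t^2-\Delta_g)v=\sum_{|\alpha|\le1}p_\alpha(t,x)\partial_x^\alpha v.\tag{4.1}$$
Fix $t_0\in\overline J$, and put $z_0=t_0+7ir$ and $\lambda=\rho/8$. On $\mathbf B_{6r}$ define
$$v_k(s,x)=\frac{\lambda^k}{k!}\,\partial_t^kv^+(z_0+is,x).$$
Define $p_{\alpha,k}$ from $p_\alpha$ in the same way. Cauchy's estimates give $|p_{\alpha,k}|\le C2^{-k}$. Differentiating (4.1),
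$$-(\partial_s^2+\Delta_g)v_k=\sum_{|\alpha|\le1}\sum_{l\le k}p_{\alpha,l}\,\partial_x^\alpha v_{k-l}.$$
So the $v_k$ are smooth. By Young's inequality for sequences, $U_N=(v_0,\dots,v_N)$ satisfies the hypothesis of Lemma 7 with $\kappa$ independent of $N$ and $t_0$.

For $|s|<6r$, the disc of radius $\lambda$ about $z_0+is$ lies in $D_{\rho/4}$, and the disc of radius $r$ lies in $D_\rho^+$. Cauchy's estimates therefore give
$$\|U_N\|_r\le C\sqrt{N+1}\,m,\qquad \|U_N\|_{6r}\le C\sqrt{N+1}\,(\lambda/r)^Nm .$$
For the radii $r,3r,6r$, Lemma 7 allows any $\theta<1/5$. Take $\theta=1/6$. Since $\lambda^{1/6}r^{5/6}\ge20r$, we get
$$\frac1{N!}\big\|\partial_t^Nv^+(z_0+is,x)\big\|_{3r}\le C\sqrt{N+1}\,(20r)^{-N}m .$$
The ball $\mathbf B_{3r}$ contains $(-2r,2r)\times B(e,2r)$. Use this bound for $N$ and $N+1$, together with the Sobolev inequality in $s$. It follows that
$$\frac1{N!}\|\partial_t^Nv^+(z_0)\|_{L^2(B(e,2r))}\le C(N+1)^2(20r)^{-N}m .$$

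So the Taylor series of $v^+$ at $z_0$ converges in $L^2(B(e,2r))$ on $|t-z_0|<10r$, and its sum is bounded by $Cm$. This disc contains $|t-t_0|<3r$. The sum equals $v^+$ for $\operatorname{Im}t>0$, and hence for real $t$ by continuity.

The same argument applies to $v^-$. Thus $v$ extends holomorphically to $|t-t_0|<3r$, with $L^2(B(e,2r))$ norm at most $Cm$. By the identity theorem, the extension solves (4.1) and equals $w$ over $B$.

**Step 2: interpolation.** The function $U(s,x)=v(t_0+is,x)$ solves an elliptic system on $\mathbf B_{2r}$. It satisfies $\|U\|_r\le C\|w\|_{\mathcal A}$ and $\|U\|_{2r}\le Cm$. For the radii $r,\frac65r,2r$, Lemma 7 allows any $\theta<2/3$. Take $\theta=3/5$. Interior elliptic estimates then bound every derivative of $U$ on $\{0\}\times\overline{B'}$ by $C\|w\|_{\mathcal A}^{3/5}m^{2/5}$, uniformly in $t_0$. ∎

For $\phi\in C_c^\infty(Q)$ put
$$[\phi]=\|\mathcal G\phi\|_{\mathcal S}+\sup\{|\langle\phi,v\rangle|:\|v\|_{C^1(\overline Q)}\le1\}.$$
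Let $\vartheta\in C_c^\infty(J)$, and let $\xi$ be a smooth section supported in a fixed compact subset of $B'$. Then (2.3) and an integration by parts in $t$ give
$$[\vartheta\otimes\xi]\le C\|\vartheta\|_{L^1}\|\xi\|_{H^{-1/2}},\qquad[\vartheta'\otimes\xi]\le C\|\vartheta\|_{L^1}\|\xi\|_{H^{1/2}}.\tag{4.2}$$

**Corollary 9.** *For each $\phi\in C_c^\infty(Q)$ there are $f_k\in C_c^\infty(I\times B)$, $k\ge0$, with*
$$\|\mathcal G(\phi-f_k)\|_{\mathcal S}\le C8^{-k}[\phi],\qquad|f_k|_*\le C4^k[\phi].\tag{4.3}$$

*Proof.* Define $\iota f\in\mathcal A$ by $(\iota f,w)_{\mathcal A}=\langle f,w\rangle$, so that $\|\iota f\|_{\mathcal A}=|f|_*$. Give $\mathcal S\oplus\mathcal A$ the norm $(8^{2k}\|u\|^2+4^{-2k}\|a\|^2)^{1/2}$. It suffices to bound by $C[\phi]$ the distance from $(\mathcal G\phi,0)$ to the subspace $\{(\mathcal Gf,\iota f):f\in C_c^\infty(I\times B)\}$.

A linear functional of norm at most one has the form $(u,a)\mapsto q(u,v)-(a,w)_{\mathcal A}$, with $\|v\|_{\mathcal S}\le8^k$ and $\|w\|_{\mathcal A}\le4^{-k}$. By (2.3), it annihilates the subspace exactly when $v=w$ on $I\times B$. In that case Proposition 8 gives
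$$\|v\|_{C^1(\overline Q)}\le C\,4^{-3k/5}\,8^{2k/5}=C .$$
So its value $\langle\phi,v\rangle$ at $(\mathcal G\phi,0)$ has modulus at most $C[\phi]$. The Hahn–Banach theorem completes the proof. ∎

## 5. The local step

**Proposition 10.** *Let $Z_j\subset M_j^\circ$ be compact and $e_j\in Z_j$. Let $r$ satisfy the conditions of §4 for both systems. Let $\Phi$ be an equivalence between $B(e_1,r)$ and $B(e_2,r)$, taking $e_1$ to $e_2$, under which (3.1) holds. Then $\Phi$ extends to an equivalence between the concentric balls of radius $\frac{11}{10}r$.*

*Proof.* Use normal coordinates at $e_j$, matched by $d\varphi(e_1)$. Trivialize $E_j$ by radial parallel transport at $t=0$, starting from unitary frames matched by $\Phi$. Both larger balls become $B'=\{|x|<\frac{11}{10}r\}$, and $\Phi$ becomes the identity over $B=\{|x|<r\}$. A subscript on an inner product indicates the volume form.

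**Step 1: a mixed kernel.** Let $\phi,\psi\in C_c^\infty(Q)$. By Corollary 9, choose $f_k$ for $\phi$ in the first system and $h_k$ for $\psi$ in the second. Proposition 6 gives
$$\|\mathcal G_2f_k\|_{\mathcal S_2}\le C4^k[\phi]_1,\qquad\|\mathcal G_1h_k\|_{\mathcal S_1}\le C4^k[\psi]_2 .$$
Put $b_k=\langle\mathcal G_1f_k,h_k\rangle=\langle\mathcal G_2f_k,h_k\rangle$. By (2.3) and (3.1),
$$b_{k+1}-b_k=q_1\big(\mathcal G_1(f_{k+1}-f_k),\,\mathcal G_1h_{k+1}\big)+q_2\big(\mathcal G_2f_k,\,\mathcal G_2(h_{k+1}-h_k)\big).$$
Each term is bounded by $C8^{-k}4^k[\phi]_1[\psi]_2$. So $b_k$ converges to a limit $b(\phi,\psi)$, and
$$|b(\phi,\psi)|\le C[\phi]_1[\psi]_2.\tag{5.1}$$
The same estimates show that
$$b(\phi,\psi)=\lim_k\langle\mathcal G_1\phi,h_k\rangle=\lim_k\langle f_k,\mathcal G_2\psi\rangle .$$
Hence the limit is the same for all sequences with the rates $O(8^{-k})$ and $O(4^k)$ in (4.3). These formulas also show that $b$ is sesquilinear and that
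$$b(L_1\phi,\psi)=b(\phi,L_2\psi)=0.\tag{5.2}$$
Using constant sequences, we get
$$\begin{aligned}b(\phi,\psi)&=\langle\mathcal G_1\phi,\psi\rangle&&\text{if }\operatorname{supp}\psi\subset J\times B,\\ b(\phi,\psi)&=\langle\phi,\mathcal G_2\psi\rangle&&\text{if }\operatorname{supp}\phi\subset J\times B.\end{aligned}\tag{5.3}$$
By (5.1), $b$ has a distribution kernel $K(t,x;t',x')$ on $Q\times Q$.

**Step 2: if $|t_0|<\rho/32$ and $x_0\ne x_0'$, then $K$ vanishes near $(t_0,x_0;t_0,x_0')$.** There is $y\in B$ with $d_1(x_0,y)\ne d_2(x_0',y)$. Indeed, equality for all $y$ would give $|x_0|=|x_0'|$ at $y=0$. Differentiating in $y$ at $0$ would then give $x_0=x_0'$.

By symmetry, assume $d_1(x_0,y)>d_2(x_0',y)+5\varepsilon$ for some $\varepsilon>0$. Let $\phi$ be supported where $|t-t_0|<\varepsilon$ and $d_1(x,x_0)<\varepsilon$. By (5.2) and (5.3), $b(\phi,\cdot)$ is a distribution solution of $L_2u=0$ on $Q$ that equals $\mathcal G_1\phi$ on $J\times B$. By finite speed of propagation, it vanishes over a neighbourhood of $y$ for $|t'-t_0|<d_1(x_0,y)-3\varepsilon$. Since $B'$ is convex, Lemma 3 shows that it vanishes where
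$$|t'-t_0|+d_2(x',y)<d_1(x_0,y)-3\varepsilon .$$
This is a neighbourhood of $(t_0,x_0')$ that does not depend on $\phi$.

**Step 3: at equal times, $K$ gives a multiplication operator.** By (5.2), the wave front set of $K$ contains no covector whose two spatial components both vanish. So for $\xi,\eta\in C_c^\infty(B')$ the function
$$k(t,t')=b(\delta_t\otimes\xi,\,\delta_{t'}\otimes\eta)$$
is well defined and smooth. Fix $|t|<\rho/32$, and define operators $K_0,K_1$ by
$$k(t,t)=(\xi,K_0\eta)_1,\qquad\partial_{t'}k(t,t)=i(\xi,K_1\eta)_1 .$$
Approximate $\delta_t$ by mollifiers and use (4.2) and (5.1). This shows that
$$K_0:H^{-1/2}_{\rm comp}\to H^{1/2}_{\rm loc},\qquad K_1:H^{1/2}_{\rm comp}\to H^{1/2}_{\rm loc}$$
are continuous.

By Step 2, their kernels are supported on the diagonal. So locally they are differential operators of finite order with distribution coefficients. Applying them to cut-off polynomials shows that the coefficients lie in $H^{1/2}_{\rm loc}$.

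Now apply them to $e^{i\lambda x\cdot\omega}\eta$ and let $\lambda\to\infty$. The local $L^2$ norms of the results are $O(\lambda^{-1/2})$ and $O(\lambda^{1/2})$ respectively. A nonzero operator of order $l$ would give growth $\lambda^l$ for some $\omega$ and $\eta$. Hence $K_0=0$, and $K_1$ is multiplication by a matrix $c(t,\cdot)\in H^{1/2}_{\rm loc}(B')$.

Let $c^\dagger$ be the multiplication operator with $(c^\dagger\xi,\eta)_2=(\xi,c\eta)_1$. We have shown that the $L_2$-solution $b(\delta_t\otimes\xi,\cdot)$ has Cauchy data $(0,ic^\dagger\xi)$ at time $t$. So does $\mathcal G_2(\delta_t\otimes c^\dagger\xi)$. By uniqueness in the Cauchy problem, they agree in
$$\Diamond_t=\{(t',x'):|t'-t|+|x'|<\tfrac{11}{10}r\}.$$
Pair them with $h\in C_c^\infty(\Diamond_t\cap(J\times B))$ and use (5.3). This gives $(\xi,\mathcal G_1h(t))_1=(c^\dagger\xi,\mathcal G_2h(t))_2$ for all $\xi$, that is,
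$$\mathcal G_1h(t,\cdot)=c(t,\cdot)\,\mathcal G_2h(t,\cdot)\quad\text{on }B'.\tag{5.4}$$

**Step 4: $c$ intertwines the systems.** Fix $|t_0|<\rho/32$ and $x_0\in B'$. Choose $\lambda$ with $|x_0|<\lambda<\frac{11}{10}r$, and then a small $\varepsilon>0$. For $t$ near $t_0$, (5.4) holds for all
$$h\in C_c^\infty\big((t_0-\lambda,t_0+\lambda)\times\{|x|<\varepsilon\}\big).$$
By Lemma 4, the values $\mathcal G_jh(t_0,x_0)$ span the fibre for each $j$. So (5.4) expresses $c$ near $(t_0,x_0)$ as a smooth matrix times the inverse of a smooth matrix. It also shows that $c(t_0,x_0)$ is onto. Thus $c$ is smooth and invertible. By (3.1), it is the identity over $B$.

The operator $L_1c-cL_2$ annihilates every such $\mathcal G_2h$ near $(t_0,x_0)$, and it contains no $\partial_t^2$ term. By Lemma 4, all its coefficients vanish at $(t_0,x_0)$. Hence $c^{-1}L_1c=L_2$ for $|t|<\rho/32$ and $x\in B'$.

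The second order terms give $g_1=g_2$, and the coefficient of $\partial_t$ gives $\partial_tc=0$. The remaining terms give $c^{-1}\nabla_1c=\nabla_2$ and $c^{-1}V_1c=V_2$. By analyticity these identities hold for all $t$. Finally, $c$ intertwines unitary connections and is the identity over $B$, so it is unitary on $B'$. The required extension is $c^{-1}$. ∎

## 6. Proof of Theorem 2

Consider equivalences $\Phi$ between open sets $W\subset U_j\subset M_j^\circ$ that extend the identity over $W$ and satisfy
$$\ell(x):=d_{U_1}(x,W)<R\quad\text{for all }x\in U_1 .$$
This condition is symmetric in the two systems. By Zorn's lemma there is a maximal such $\Phi$. We show that $U_1=M_1^\circ\cap M_1(W,R)$. The same statement for $U_2$ then follows by symmetry.

**The propagators agree.** Let $\mathcal D=\{(t,x):x\in U_1,\ |t|+\ell(x)<R\}$. We claim that
$$\mathcal G_1h=\Phi^{-1}\mathcal G_2\Phi h\ \text{ on }\mathcal D,\qquad h\in C_c^\infty(\mathcal D).\tag{6.1}$$
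The difference of the two sides solves $L_1u=0$ on $(-R,R)\times U_1$. If $h$ is supported over $W$, the claim follows from (2.1) and Lemma 3. By the symmetry of $\mathcal G_j$, the difference then vanishes on $(-R,R)\times W$ for every $h\in C_c^\infty(\mathcal D)$. A second application of Lemma 3 gives (6.1). Note that $\{0\}\times U_1\subset\mathcal D$.

Suppose now that $U_1\ne M_1^\circ\cap M_1(W,R)$. Then there is a unit speed path $\gamma:[0,l]\to M_1^\circ$ with $l<R$, $\gamma(0)\in W$, $\gamma([0,l))\subset U_1$ and $\gamma(l)\notin U_1$. The path $\varphi(\gamma(s))$ has a limit $p\in M_2$ as $s\to l$.

**The point $p$ is interior.** For $h$ supported over $W$, (6.1) gives $|\mathcal G_1h(0,\gamma(l))|=|\mathcal G_2h(0,p)|$. If $p\in\partial M_2$, this vanishes for all such $h$. That contradicts Lemma 4, since $d_1(\gamma(l),W)<R$.

**A local extension.** Let $Z_1=\gamma([0,l])$, let $Z_2$ be the closure of $\varphi(\gamma([0,l)))$, and let $\rho=\min(\rho_0,R-l)$. For $s<l$ put
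$$e=\gamma(s),\qquad r=d_1(e,M_1\setminus U_1)\le l-s .$$
Take $s$ so close to $l$ that $r$ satisfies the conditions of §4 and $s+\frac{11}{10}r<R$.

The isometry $\varphi$ maps $B=B(e,r)$ onto $B(\varphi(e),r)$, because it preserves radial geodesics. On $B$ we have $\ell<l$, so (6.1) implies (3.1). Proposition 10 extends $\Phi|_B$ to an equivalence $\Phi'$ over $B'=B(e,\frac{11}{10}r)$. Let $\varphi'$ be the isometry it covers.

**Gluing.** Let $h\in C_c^\infty((-\rho,\rho)\times B)$, $u_1=\mathcal G_1h$ and $u_2=\mathcal G_2\Phi h$. By (6.1), and by Lemma 3 in $B'$,
$$u_2(0,\varphi(x))=\Phi_xu_1(0,x)\quad(x\in U_1),\qquad u_2(0,\varphi'(x'))=\Phi'_{x'}u_1(0,x')\quad(x'\in B').$$

If $x\in U_1\cap B'$, then $\Phi_x^{-1}u_2(0,\varphi(x))=(\Phi_x')^{-1}u_2(0,\varphi'(x))$ for all $h$. Each component of this relation is a distribution supported at the two points. By Lemma 4 in $M_2$, it vanishes near $\varphi'(x)$, which lies at distance less than $\rho$ from $\varphi(B)$. This forces $\varphi(x)=\varphi'(x)$ and $\Phi_x=\Phi_x'$.

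If $\varphi(x)=\varphi'(x')$ with $x\in U_1$ and $x'\in B'$, then $\Phi_xu_1(0,x)=\Phi'_{x'}u_1(0,x')$ for all $h$. In the same way, Lemma 4 in $M_1$ forces $x=x'$.

So $\Phi$ and $\Phi'$ glue to an equivalence over $U_1\cup B'$. It belongs to our family, because $s+\frac{11}{10}r<R$. By the choice of $r$, $B'\not\subset U_1$. This contradicts maximality.

**Boundary points.** The maps $\varphi$ and $\varphi^{-1}$ preserve lengths of paths and distance to $W$. So they extend to mutually inverse, locally distance preserving maps between $M_1(W,R)$ and $M_2(W,R)$, taking boundary to boundary.

Near a boundary point, $\varphi$ therefore preserves the distance to the boundary and the normal geodesics. In boundary normal coordinates it has the form $(y,x_n)\mapsto(\varphi_0(y),x_n)$. Restricting to a small $x_n>0$ shows that $\varphi_0$ is smooth. The same holds for the inverse. Finally, $\Phi$ commutes with parallel transport along normal geodesics, so it also extends smoothly. ∎

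## 7. Proof of Theorem 1

Near $\Gamma$ use boundary normal coordinates, so that $g=dx_n^2+h(y,x_n)$. Given a compact subset of $\Gamma$, we may assume $A_n=0$ near it. To arrange this, solve $\partial_nc+A_nc=0$ with $c=I$ at $x_n=0$. Then use the gauge $c(t,y,x_n\chi(x_n))$, where the cutoff $\chi$ equals $1$ near $0$. This gauge is unitary, time-analytic, and the identity on the boundary.

### Boundary determination

We claim that $h$, $A$ and $V$ have the same Taylor series at $x_n=0$ for the two systems. This is the standard symbol computation (compare [LU], [SY]).

Write $L=-\partial_n^2-\mu\partial_n+P'$, where $\mu=-\frac12\operatorname{tr}_h\partial_nh^{-1}$ and $P'$ is tangential with full symbol $p$. Let $(\sigma,\eta)$ be dual to $(t,y)$. In the elliptic region $|\sigma|<|\eta|_h$, solve
$$\beta\#\beta+\partial_n\beta+\mu\beta=p,\qquad\beta\sim\beta_1+\beta_0+\cdots,\qquad\beta_1=-(|\eta|_h^2-\sigma^2)^{1/2},\tag{7.1}$$
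where $\#$ is composition of symbols. Microlocally, $L=-(\partial_n+\mu+\operatorname{Op}\beta)(\partial_n-\operatorname{Op}\beta)$. The decaying Poisson parametrix of the right factor solves the boundary problem up to smooth errors. Correcting these errors changes the solution by a smooth function. So in this region $-\Lambda$ has full symbol $\beta|_{x_n=0}$. In particular $h_1=h_2$ on $\Gamma$.

Give $\partial_n^kh$, $\partial_n^{k-1}A$ and $\partial_n^{k-2}V$ the weight $k$. Let $k\ge1$, and suppose that all quantities of weight less than $k$ agree at $x_n=0$. There, put
$$\mathsf h=\partial_n^k(h_1^{-1}-h_2^{-1}),\qquad\mathsf a=\partial_n^{k-1}(A^{(1)}-A^{(2)}),\qquad\mathsf v=\partial_n^{k-2}(V_1-V_2),$$
with $\mathsf v=0$ if $k=1$. Write $\mathsf a=\mathsf a_0\,dt+\mathsf a'$, and likewise $A=A_0\,dt+A'$.

Modulo terms that involve only lower weights and their tangential derivatives, (7.1) gives
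$$2\beta_1\beta_0\equiv2i(\sigma A_0-\langle A',\eta\rangle_h)-\partial_n\beta_1-\mu\beta_1,\qquad 2\beta_1\beta_{-1}\equiv V-\partial_n\beta_0,$$
and $2\beta_1\beta_{-j-1}\equiv-\partial_n\beta_{-j}$ for $j\ge1$. Therefore
$$0=(-2\beta_1)^{k+1}\big(\beta^{(1)}_{1-k}-\beta^{(2)}_{1-k}\big)=4i\beta_1(\sigma\mathsf a_0-\langle\mathsf a',\eta\rangle_h)-\mathsf h(\eta,\eta)+\beta_1^2(\operatorname{tr}_h\mathsf h-4\mathsf v).$$
The part that is odd in $(\sigma,\eta)$ gives $\mathsf a=0$. In the even part, the coefficient of $\sigma^2$ gives $\operatorname{tr}_h\mathsf h=4\mathsf v$. Then $\mathsf h=0$, and so $\mathsf v=0$. The claim follows by induction.

### Attaching a cap

Take a small nonzero $\kappa\in C_c^\infty(\Gamma)$ with $\kappa\ge0$, and put $\Gamma'=\{\kappa>0\}$. Attach $\{-\kappa(y)\le x_n\le0\}$ to each $M_j$. This gives smooth compact manifolds $\widetilde M_j$ with the common interior open set $W=\{-\kappa(y)<x_n<0\}$.

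Extend the coefficients of the first system to $x_n<0$ by Seeley's extension operator [Se]. This operator is linear, real, and acts only in $x_n$. So it preserves time-analyticity and the Hermitian symmetries. Use the same extension for the second system. By boundary determination, the result is smooth and time-analytic.

Let $f\in C_c^\infty((0,T)\times W)$ and $u_1=G_1^+f$ on $\widetilde M_1$. The trace of $u_1$ on $\partial M_1$ is smooth, is supported over $\operatorname{supp}\kappa$, and vanishes near $t=0$. By causality, $\Lambda_1=\Lambda_2$ on such data.

Let $u_2$ solve $L_2u_2=0$ in $M_2$ with this trace and zero initial data, and set $u_2=u_1$ over $W$. The Cauchy data match across $\Gamma'$. So $u_2$ is an $H^1$ solution of $L_2u_2=f$ on $\widetilde M_2$ with zero Dirichlet data, and hence $u_2=G_2^+f$.

Theorem 2 now applies to $\widetilde M_1$ and $\widetilde M_2$. For $x\in M_j$, the distance to $W$ in $\widetilde M_j$ equals $d_j(x,\Gamma')$. Removing the cap, we obtain an equivalence between $M_1(\Gamma',T/2)$ and $M_2(\Gamma',T/2)$ that is the identity over $\Gamma'$.

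### Conclusion

Let $\Gamma'$ increase to $\Gamma$. Every component of $M_1(\Gamma',T/2)$ meets $\Gamma'$. On a connected set, an equivalence is determined by its restriction to an open piece of the boundary: $\varphi$ by its 1-jet at a point, and $\Phi$ by parallel transport. So the equivalences are compatible. Their union is an equivalence between $M_1(\Gamma,T/2)$ and $M_2(\Gamma,T/2)$.

If $T>2T_*$, the first set is all of $M_1$. Its image is then compact and open in $M_2$, so it is all of $M_2$. ∎

## 8. Proof of Lemma 3

We use two results of Tataru [T] and Hörmander [H2] for the scalar operator $\Box=\partial_t^2-\Delta_g$; see also [LL1, §2] and [LL2]. Write $\|w\|_{1,\tau}^2=\tau^2\|w\|^2+\|dw\|^2$ and $\Pi_\tau=\exp(-\varepsilon D_t^2/2\tau)$.

**(T1)** Let $\{\Psi=0\}$ be a noncharacteristic hypersurface through $0\in\mathbb R^{1+n}$. There are a ball $O$ about $0$, a real quadratic polynomial $\psi$, and constants $\varepsilon,c,C>0$ with the following properties. We have $\psi(0)=0$, $d\psi\neq0$ on $\overline O$, and $\psi<0$ on $(\overline O\cap\{\Psi\le0\})\setminus\{0\}$. For $w\in C_c^\infty(O)$ and large $\tau$,
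$$\tau\|\Pi_\tau e^{\tau\psi}w\|_{1,\tau}^2\le C\|\Pi_\tau e^{\tau\psi}\Box w\|^2+Ce^{-c\tau}\big(\|e^{\tau\psi}\Box w\|^2+\|e^{\tau\psi}w\|_{1,\tau}^2\big).$$

**(T2)** If $w\in L^2$ has compact support in $O$ and $\|\Pi_\tau e^{\tau\psi}w\|=O(e^{-\eta\tau})$ as $\tau\to\infty$, then $w=0$ where $\psi>-\eta$.

Expanding in an orthonormal basis extends both statements to compactly supported $C^2$ functions with values in a separable Hilbert space $X$.

**Step 1: analytic multipliers.** Let $p(t)$ be a bounded holomorphic family of operators on $X$, for $|t|<4r$. Let $w\in L^2(\mathbb R;X)$ be supported in $[-r,r]$. We claim that
$$\|\Pi_\tau(pw)\|\le C\|\Pi_\tau w\|+Ce^{-c'\tau}\|w\|\tag{8.1}$$
for some $c'>0$.

Put $\lambda=\tau/2\varepsilon$. The kernel of $\Pi_\tau^2$ is $(\lambda/2\pi)^{1/2}e^{-\lambda(t-t')^2/2}$. Expanding $e^{\lambda tt'}$ gives
$$\|\Pi_\tau w\|^2=\Big(\frac\lambda{2\pi}\Big)^{1/2}\sum_{k\ge0}\|m_k(w)\|^2,\qquad m_k(w)=\sqrt{\frac{\lambda^k}{k!}}\int t^ke^{-\lambda t^2/2}w\,dt .$$
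We have $m_{k-1}(tw)=\sqrt{k/\lambda}\,m_k(w)$. For $k>4\lambda r^2$, we also have $\|m_k(w)\|^2\le2r(e/4)^k\|w\|^2$. Splitting the sum at $k=4\lambda r^2$ gives
$$\|\Pi_\tau(tw)\|\le2r\|\Pi_\tau w\|+Ce^{-c'\tau}\|w\| .$$
By iteration, $\|\Pi_\tau(t^jw)\|\le(2r)^j(\|\Pi_\tau w\|+C'e^{-c'\tau}\|w\|)$, with $C'$ independent of $j$. Summing the Taylor series of $p$ proves (8.1).

**Step 2: Hilbert-valued solutions.** Let $Y$ be an $X$-valued $C^2$ solution of
$$\Box Y=\sum_{|\alpha|\le1}p_\alpha\partial_x^\alpha Y,$$
where the operator-valued coefficients are bounded and holomorphic in $t$ on a fixed complex neighbourhood. Suppose $Y$ is supported in $\{\Psi\le0\}$ near $0$.

Put $w=\chi Y$, where $\chi=1$ near $0$ and $\operatorname{supp}\chi$ is small. Then $\Box w=\sum p_\alpha\partial_x^\alpha w+F$. Here $\psi\le0$ on $\operatorname{supp}w$, and $\psi$ has a negative maximum on $\operatorname{supp}F$.

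We have $e^{\tau\psi}\partial_xw=(\partial_x-\tau\partial_x\psi)e^{\tau\psi}w$, and $\partial_x\psi$ is affine. So (8.1), integrated in $x$, gives
$$\|\Pi_\tau e^{\tau\psi}\Box w\|\le C\|\Pi_\tau e^{\tau\psi}w\|_{1,\tau}+Ce^{-\eta\tau}$$
for some $\eta>0$. For large $\tau$, the first term is absorbed by the left side of (T1). So $\|\Pi_\tau e^{\tau\psi}w\|$ decays exponentially, and (T2) gives $Y=0$ near $0$.

Now let $Y$ be such a solution on $(a,b)\times B(x_0,r)$, where the ball is a small geodesic ball. Suppose $Y$ vanishes over $B(x_0,2\varepsilon')$. Take $\omega\in C_c^\infty(a,b)$ with $0\le\omega<r-\varepsilon'$ and $|\omega'|<1$. The surfaces
$$d(x,x_0)=\varepsilon'+\theta\,\omega(t),\qquad0\le\theta\le1,$$
are noncharacteristic. By the local result and compactness, $Y$ vanishes inside all of them. Varying $\omega$ and letting $\varepsilon'\to0$, we get
$$Y=0\quad\text{where}\quad a+d(x,x_0)<t<b-d(x,x_0).\tag{8.2}$$

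**Step 3: distributions.** Let $u$ be a distribution solution of (4.1). Its wave front set contains no covector with zero time component. So, on any compact set and for $N$ large, $u$ is a $C^2$ function of $x$ with values in $H^{-N+2}_{\rm loc}(\mathbb R_t)$.

Take $\vartheta\in C_c^\infty(\mathbb R)$ with small support and $\vartheta(0)\neq0$, and define
$$Y(t,x)=\big(\zeta\mapsto\vartheta(\zeta)\,u(t+\zeta,x)\big)\in X=H^{-N}(\mathbb R_\zeta;\mathbb C^{\operatorname{rank}E}).$$
Then $Y$ is $C^2$ and solves an equation of the type in Step 2. Its coefficients are the operators of multiplication by $\tilde\vartheta(\zeta)p_\alpha(t+\zeta,x)$, where the cutoff $\tilde\vartheta$ equals $1$ near $\operatorname{supp}\vartheta$.

Shrinking $\operatorname{supp}\vartheta$ and exhausting by compact sets shows that (8.2) holds for $u$. Applying this successively along the short segments of a broken geodesic in $U$ that starts in $B$ proves Lemma 3. ∎

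## References

[AFO] S. Alexakis, A. Feizmohammadi, L. Oksanen, *Lorentzian Calderón problem under curvature bounds*, Invent. Math. 229 (2022).

[B] M. Belishev, *An approach to multidimensional inverse problems for the wave equation*, Dokl. Akad. Nauk SSSR 297 (1987).

[BK] M. Belishev, Y. Kurylev, *To the reconstruction of a Riemannian manifold via its spectral data (BC-method)*, Comm. PDE 17 (1992).

[BLR] C. Bardos, G. Lebeau, J. Rauch, *Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary*, SIAM J. Control Optim. 30 (1992).

[CJLT] L. Chen, Y. Jiang, H. Liu, L. Tao, *Global recovery of Lorentzian principal geometry from the hyperbolic Dirichlet-to-Neumann map*, arXiv:2608.29332.

[E1] G. Eskin, *Inverse hyperbolic problems with time-dependent coefficients*, Comm. PDE 32 (2007).

[E2] G. Eskin, *Inverse problems for general second order hyperbolic equations with time-dependent coefficients*, Bull. Math. Sci. 7 (2017); arXiv:1503.00825.

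[FIKO] A. Feizmohammadi, J. Ilmavirta, Y. Kian, L. Oksanen, *Recovery of time-dependent coefficients from boundary data for hyperbolic equations*, J. Spectr. Theory 11 (2021).

[FO] S. Filippas, L. Oksanen, *Stability for a formally determined Lorentzian inverse problem*, arXiv:2610.10413.

[GO] S. Gomes, L. Oksanen, *The Lorentzian Calderón problem on vector bundles*, arXiv:2512.19601.

[GW] C. Gérard, M. Wrochna, *Analytic Hadamard states, Calderón projectors and Wick rotation near analytic Cauchy surfaces*, Comm. Math. Phys. 366 (2019).

[H1] L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.

[H2] L. Hörmander, *On the uniqueness of the Cauchy problem under partial analyticity assumptions*, in Geometrical Optics and Related Topics, Birkhäuser, 1997.

[KOP] Y. Kurylev, L. Oksanen, G. Paternain, *Inverse problems for the connection Laplacian*, J. Differential Geom. 110 (2018).

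[LL1] C. Laurent, M. Léautaud, *Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves*, J. Eur. Math. Soc. 21 (2019).

[LL2] C. Laurent, M. Léautaud, *Lectures on unique continuation for waves*, arXiv:2307.02155.

[LU] J. Lee, G. Uhlmann, *Determining anisotropic real-analytic conductivities by boundary measurements*, Comm. Pure Appl. Math. 42 (1989).

[OA] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, 2026, github.com/openai/math.

[ORS] L. Oksanen, Rakesh, M. Salo, *Semiglobal uniqueness for the Lorentzian Calderón problem*, arXiv:2608.13116.

[R] L. Robbiano, *Fonction de coût et contrôle des solutions des équations hyperboliques*, Asymptotic Anal. 10 (1995).

[Se] R. Seeley, *Extension of $C^\infty$ functions defined in a half space*, Proc. Amer. Math. Soc. 15 (1964).

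[Si] J. Siciak, *Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\mathbb C^n$*, Ann. Polon. Math. 22 (1969).

[SY] P. Stefanov, Y. Yang, *The inverse problem for the Dirichlet-to-Neumann map on Lorentzian manifolds*, Anal. PDE 11 (2018).

[T] D. Tataru, *Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem*, Comm. PDE 20 (1995).
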